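\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Fourier concentration on convex bodies and the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
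Let $F,S\subset\R^d$ be symmetric convex bodies, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of their spatio--spectral limiting operator. We show that the top of the spectrum is governed by the norm $\hh$ of the vector-valued Hilbert transform between the normed spaces with unit balls $S^\circ$ and $F$. Once $1/\hh\ge Cd$, the quantity $-\log(1-\lambda_1)$ is comparable to $1/\hh$, with absolute constants. We also prove Landau's eigenvalue theorem, and a plunge bound of optimal order, uniformly in the shapes and with polynomial dependence on the dimension. It follows that a Banach space has the UMD property exactly when the unit balls of its finite-dimensional subspaces and their polars admit exponential concentration at a uniform rate. Among polar pairs, only ellipsoids attain the rate of the interval, and the rate can be as small as $Cd^{-1/3}$.
\end{abstract}

\maketitle

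\section{Introduction}

\subsection{Background and motivation}
How well can a function be concentrated on a set $F\subset\R^d$ if its Fourier transform is supported in a set $S$? Put
\[
P_Ff=\one_Ff,\qquad B_Sf=\mathcal F^{-1}(\one_S\mathcal Ff),\qquad T=B_SP_FB_S .
\]
For bounded sets, $T$ is a positive contraction with trace $V=(2\pi)^{-d}|F||S|$. Its eigenvalues $\lambda_k=\lambda_k(F,S)$, listed in decreasing order, answer the question. The least fraction of energy that must lie outside $F$ is $1-\lambda_1$, and
\[
N_t=\#\{k:\lambda_k>t\}
\]
is the largest dimension of a space of band-limited functions with concentration above $t$.

For $F=[-1,1]$ and $S=[-R,R]$, Fuchs \cite{Fu} proved that $1-\lambda_1\sim4\sqrt{\pi R}\,e^{-2R}$. Slepian \cite{Sl} treated two balls by separating variables. For other shapes, $1-\lambda_1$ is again exponentially small under dilation, and $N_t\sim V$ by Landau's theorem \cite{La}. We ask which property of the pair $(F,S)$ sets the exponent, and for how small an $\varepsilon$ the count $N_{1-\varepsilon}$ is still governed by $V$. We answer both questions for symmetric convex bodies, up to factors that depend neither on the bodies nor on the dimension.

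\subsection{Main results}
A \emph{body} is a compact convex set $F=-F$ with nonempty interior. We write $\|\cdot\|_F$ for the norm with unit ball $F$, and $F^\circ$ for the polar body. The unit circle $\T$ carries normalized arc length.

\begin{definition}[Hilbert constant]
For bodies $F,S\subset\R^d$, let $\hh=\hh(F,S)$ be the least constant such that
\begin{equation}\label{eq:h}
\int_\T\|\Re Z\|_F^2\le\hh^2\int_\T\|\Im Z\|_{S^\circ}^2
\end{equation}
for every polynomial map $Z:\C\to\C^d$ with $Z(0)=0$.
\end{definition}

Thus $\hh$ is the norm of the periodic Hilbert transform, on functions of mean zero, from $L^2(\T;\|\cdot\|_{S^\circ})$ to $L^2(\T;\|\cdot\|_F)$. It scales as $\hh(aF,bS)=\hh(F,S)/(ab)$. For Euclidean balls, $1/\hh$ is the product of the radii.

\begin{theorem}[Leading eigenvalues]\label{thm:top}
There are absolute constants $c,C>0$ such that the following hold for all $d\ge1$ and all bodies $F,S\subset\R^d$.
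\begin{enumerate}
\item[(a)] $1-\lambda_1\ge c\exp(-C/\hh)$.
\item[(b)] If $1/\hh\ge Cd$, then $1-\lambda_k\le\exp(-c/\hh)$ for $1\le k\le\max(1,2^{-d}V)$.
\end{enumerate}
\end{theorem}

In the range of (b) we therefore have
\[
\log\frac1{1-\lambda_k}\asymp\frac1{\hh(F,S)} .
\]
The threshold $Cd$ has the right order. Indeed, two balls with $1/\hh=d/(2e)$ have $\lambda_1\le V\le2^{-d}$.

\begin{theorem}[Eigenvalue count and plunge region]\label{thm:count}
There are absolute constants $C_0,C$ with the following property. Let $F,S\subset\R^d$ be bodies, let $0<\varepsilon\le1/2$, and set
\begin{equation}\label{eq:delta}
\delta=C_0\,\hh\,\bigl(d+\log(1/\varepsilon)\bigr),\qquad\kappa=d^2\delta .
\end{equation}
\begin{enumerate}
\item[(a)] If $\delta<1$, then
\[
\tfrac78(1-\sqrt\delta)^{2d}\,V\le N_{1-\varepsilon}\le N_\varepsilon\le3(1+2\sqrt\delta)^{2d}\,V .
\]
\item[(b)] If $\kappa\le1/2$, then
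\[
\#\{k:\varepsilon<\lambda_k<1-\varepsilon\}\le|N_\varepsilon-V|+|N_{1-\varepsilon}-V|\le C\kappa\log(1/\kappa)\,V .
\]
\end{enumerate}
\end{theorem}

The two theorems locate the end of Landau's law. Suppose that $1/\hh\ge Cd$. Then $N_{1-\varepsilon}^{1/d}\asymp V^{1/d}$ as long as $\log(1/\varepsilon)\le c/\hh$, while $N_{1-\varepsilon}=0$ once $\log(1/\varepsilon)\ge C/\hh$.

We next specialize to a body and its polar. Define the \emph{concentration rate} of $K$ by
\[
\ell(K)=\limsup_{R\to\infty}\frac1{2R}\log\frac1{1-\lambda_1(K,RK^\circ)} .
\]
By Fuchs' theorem, an interval has rate $1$.

\begin{corollary}\label{cor:polar}
For every body, $c\le\ell(K)\,\hh(K,K^\circ)\le C$ with absolute constants. Moreover:
\begin{enumerate}
\item[(a)] A real Banach space has the UMD property if and only if $\inf\ell(K)>0$, where $K$ runs over the unit balls of its finite-dimensional subspaces.
\item[(b)] For every $d$ there is a body $K\subset\R^d$ with $\ell(K)\le Cd^{-1/3}$.
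\end{enumerate}
\end{corollary}

The rate depends on the shape already in the plane.

\begin{theorem}[Rigidity]\label{thm:rigid}
Every body satisfies $\ell(K)\le1$. Equality holds if and only if $K$ is an ellipsoid.
\end{theorem}

\subsection{Relation to previous work}
Nazarov \cite{Na93} and Jaming \cite{Ja} bounded $1-\lambda_1$ from below in terms of volumes and mean widths. Kulikov \cite{Ku} obtained two-sided bounds for the eigenvalues before the plunge region of two intervals. For bodies, let $r$ be the largest number with $rS^\circ\subset F$. Comparison with slabs and ellipsoids shows that $-\log(1-\lambda_1)$ has order $r$ for large $r$, but only up to a factor $\sqrt d$. This agrees with the elementary bounds $1/r\le\hh\le\sqrt d/r$.

The number $4r$ is the Hofer--Zehnder capacity of $F\times S$ \cite{AKO}, and polarity has been proposed as a geometric form of the uncertainty principle \cite{dG}. All products $K\times K^\circ$ have capacity $4$. Corollary \ref{cor:polar} and Theorem \ref{thm:rigid} thus show that capacity does not determine the rate, even up to powers of $\log d$. We know of no earlier characterization of the rate with constants independent of the dimension.

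Two-term asymptotics for $N_\varepsilon$ are due to Landau and Widom \cite{LW} and Sobolev \cite{So}. Our starting point was the paper of Hughes, Israel and Mayeli \cite{HIM}, who bound the plunge region by means of Gevrey wave packets on a ball. Kulikov and Dam Larsen \cite{KL} obtained the optimal order when one set is a finite union of parallelepipeds. Azimifard, Hughes, Israel and Mayeli \cite{AHIM} obtained it for general Minkowski regular sets. The constants in these plunge bounds depend on $d$ in an unspecified way.

For a fixed pair of bodies dilated by $R$, Theorem \ref{thm:count}(b) gives the same optimal order, $R^{d-1}L\log(R/L)$ with $L=\log(1/\varepsilon)$. In addition, our bound is invariant under linear changes of variables, and its size relative to $V$ is polynomial in $d$. The two-term formula for balls shows that the factor $d^2$ in $\kappa$ cannot be lowered below $d^{3/2}$.

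Several ideas in the proofs come from elsewhere. The splitting of a frame into interior, exterior and exceptional packets follows \cite{Is,MRS,HIM}. Subharmonic minorants for the Hilbert transform go back to Pichorides \cite{Pi}, and Os\k{e}kowski and Yaroslavtsev \cite{OY} developed them in Banach spaces. H\"ormander's theorem was used to construct band-limited functions by Cohen \cite{Co}, and with losses of size $C^d$ on convex bodies by Nazarov \cite{Na12}. The stopping-time argument in Section \ref{sec:converse} is the good-$\lambda$ method, as used by Burkholder \cite{Bu81}.

Our results are limited to symmetric convex sets, and we do not address the conjecture in \cite{Ja} on general sets of finite measure. Also, unlike the packets of \cite{HIM}, ours are not given by a formula.

\subsection{Organization of the paper}
Section \ref{sec:not} fixes notation and states two results from complex analysis. Section \ref{sec:packets} constructs the wave packets. Section \ref{sec:energy} proves their energy estimates. Theorems \ref{thm:top} and \ref{thm:count} are proved in Section \ref{sec:proofs}, and the results on polar pairs in Section \ref{sec:polar}.

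\section{Definitions and notation}\label{sec:not}

The letters $c,C$ denote positive absolute constants, which may change from line to line. We use the unitary Fourier transform
\[
\widehat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-ix\cdot\xi}\,dx,
\]
and write $PW_S$ for the range of $B_S$. Points of $\C^d$ are written $z=x+iy$. We abbreviate
\[
\|y\|=\|y\|_{S^\circ}=\max_{\xi\in S}\xi\cdot y .
\]
Each $f\in PW_S$ is entire and satisfies
\begin{equation}\label{eq:PW}
\int_{\R^d}|f(x+iy)|^2\,dx\le e^{2\|y\|}\|f\|_2^2 .
\end{equation}
Conversely, by the Paley--Wiener theorem, an entire function belongs to $PW_S$ if the left side of \eqref{eq:PW} is $O(e^{2\|y\|})$ on $\R^d$.

Replacing $(F,S)$ by $(AF,A^{-\mathsf T}S)$, with $A$ invertible, changes neither $\hh$ nor the eigenvalues. Taking $Z(w)=wx$ in \eqref{eq:h} gives
\begin{equation}\label{eq:trivial}
\|x\|_F\le\hh\|x\|,\qquad x\in\R^d .
\end{equation}
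We shall often use that, for $a\le b\le1$,
\begin{equation}\label{eq:shell}
|\{x:a\le\|x\|_F\le b\}|\le d\,(b-a)\,|F| .
\end{equation}

\subsection{Plurisubharmonic functions}
We abbreviate plurisubharmonic to psh.

\begin{lemma}[Poletsky \cite{Po}; Bu and Schachermayer \cite{BS}]\label{lem:pol}
Let $\Phi:\C^d\to\R$ be continuous. Then
\[
U(z)=\inf\Bigl\{\int_\T\Phi\circ Z:\ Z\text{ a polynomial map},\ Z(0)=z\Bigr\}
\]
is psh or identically $-\infty$.
\end{lemma}

\begin{lemma}[{H\"ormander; see \cite[\S4.4]{Ho} and \cite[Ch.~VIII]{De}}]\label{lem:hor}
Let $\varphi=\varphi_0+\omega$ on $\C^d$, where $\varphi_0$ is psh and $\omega$ is smooth. Suppose that the complex Hessian of $\omega$ is at least $b(z)I$, with $b$ positive and continuous. If $g$ is a $\bar\partial$-closed $(0,1)$-form for which the right side below is finite, then $\bar\partial v=g$ has a solution with
\[
\int_{\C^d}|v|^2e^{-\varphi}\le2\int_{\C^d}|g|^2e^{-\varphi}\,b^{-1}.
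\]
\end{lemma}

\section{Wave packet frames on convex bodies}\label{sec:packets}

We turn \eqref{eq:h} into a psh weight, the weight into a band-limited window, and the window into a system of packets.

\subsection{A plurisubharmonic weight}

\begin{lemma}\label{lem:weight}
If $\hh=1$, there is a psh function $u$ on $\C^d$ with
\[
u(0)=0,\qquad u(x+iy)\le4\|y\|-\log^+\|x\|_F .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:pol} to $\Phi(z)=\|y\|^2-\|x\|_F^2$. Constant maps show that $U\le\Phi$, and \eqref{eq:h} then gives $U(0)=0$. So $U$ is psh. Put
\[
u_1(z)=\begin{cases}\max\{U(z),\,2\|y\|-1\},&\|y\|<1,\\ 2\|y\|-1,&\|y\|\ge1.\end{cases}
\]
Where $\|y\|=1$ we have $U\le1=2\|y\|-1$, so the two pieces glue to a psh function. It satisfies
\[
u_1(0)=0,\qquad u_1(z)\le2\|y\|-\one_{\{\|x\|_F\ge1\}} .
\]
The psh functions $\sum_{k=0}^nu_1(2^{-k}z)+2^{1-n}\|y\|$ decrease with $n$ and vanish at $0$. Their limit $u$ is therefore psh, and
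\[
u(z)\le4\|y\|-\#\{k\ge0:2^k\le\|x\|_F\}\le4\|y\|-\log^+\|x\|_F .\qedhere
\]
\end{proof}

\subsection{The window}

\begin{proposition}\label{prop:window}
There is an absolute constant $C_1$ such that, for every real $M\ge d$, some $\phi$ with $\|\phi\|_2=1$ satisfies
\[
\supp\widehat\phi\subset C_1M\hh\,S,\qquad\int\|x\|_F^{2M}|\phi(x)|^2\,dx\le1 .
\]
\end{proposition}

\begin{proof}
Replacing $S$ by $\hh S$, we may assume that $\hh=1$. Then $\|x\|_F\le\|x\|$ by \eqref{eq:trivial}. By John's theorem and a linear change of variables, we may also assume that $|y|\le\|y\|\le\sqrt d\,|y|$.

Let $N(z)=\max_{\xi\in S}|\xi\cdot z|$ and $D=\{N\le1\}$. The function $N$ is a norm on $\C^d$, it is $\sqrt d$-Lipschitz, and
\begin{equation}\label{eq:D}
\tfrac12(S^\circ+iS^\circ)\subset D\subset S^\circ+iS^\circ .
\end{equation}

\emph{The weight.} With $u$ from Lemma \ref{lem:weight}, define three psh functions:
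\[
\tilde u(z)=\max_{\zeta\in D}u(z+\zeta),\qquad s(z)=\max_{\xi\in S}\log|\sin(\xi\cdot z)|,\qquad\omega(z)=\sqrt{1+|y|^2}.
\]
We have $\tilde u\ge0$ on $D$. Since $\max(1,t-1)\ge(1+t)/3$, we also have
\[
\tilde u(z)\le4\|y\|+6-\log(1+\|x\|_F).
\]
Next, $s\le\|y\|$ everywhere, and $|s-\log N|\le1$ on $D\setminus\{0\}$. The complex Hessian of $\omega$ is at least $\frac14(1+|y|^2)^{-3/2}I$, which is at least $\frac1{12}I$ on $D$. Set
\[
\varphi=2M\tilde u+2d\,s+\omega,\qquad W(x)=(1+\|x\|_F)^{2M}.
\]
Since $M\ge d\ge1$,
\begin{equation}\label{eq:phi}
\varphi(z)\le11M\|y\|+13M-\log W(x).
\end{equation}

\emph{An entire function.} Let $\chi=\min\{1,(2-2N)_+\}$. The form $\bar\partial\chi$ is bounded by $C\sqrt d$ and is supported in $\{\frac12\le N\le1\}$, where $e^{-\varphi}\le(2e)^{2d}$. Lemma \ref{lem:hor} gives $v$ with
\[
\bar\partial v=\bar\partial\chi,\qquad\int|v|^2e^{-\varphi}\le C^d|D| .
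\]
Near $0$, the function $v$ is holomorphic, and $e^{-\varphi}$ is at least a positive multiple of the nonintegrable function $N^{-2d}$. Hence $v(0)=0$. So $f=\chi-v$ is entire with $f(0)=1$. By \eqref{eq:phi}, and because $W\le4^M$ on $D$,
\begin{equation}\label{eq:bergman}
\int_{\C^d}|f(z)|^2W(x)e^{-11M\|y\|}\,dx\,dy\le C^M|D| .
\end{equation}

\emph{Restriction to $\R^d$.} The set $D$ is invariant under multiplication by $\T$, so
\begin{equation}\label{eq:mean}
|f(z)|^2\le\frac1{|D|}\int_D|f(z+\zeta)|^2\,d\zeta .
\end{equation}
For $\zeta\in D$ we have $W(x)\le4^MW(x+\Re\zeta)$. Multiply \eqref{eq:mean} by $W(x)$ and integrate in $x$. Using \eqref{eq:D} and \eqref{eq:bergman}, we get
\begin{equation}\label{eq:slice}
\int_{\R^d}|f(x+iy)|^2W(x)\,dx\le C^M|S^\circ|\,e^{11M\|y\|}.
\end{equation}
Thus $f\in PW_{6MS}$. Now \eqref{eq:mean} at $z=0$, together with \eqref{eq:PW} and \eqref{eq:D}, gives
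\[
1\le\frac{|S^\circ|}{|D|}e^{12M}\|f\|_2^2\le\frac{C^M}{|S^\circ|}\|f\|_2^2 .
\]
Combining this with \eqref{eq:slice} at $y=0$, we obtain $\int\|x\|_F^{2M}|f|^2\le A^{2M}\|f\|_2^2$ for an absolute constant $A$. Let $\phi$ be the normalization of $f(A\,\cdot)$, and take $C_1=6A$.
\end{proof}

We take $C_0=eC_1$ in \eqref{eq:delta} and fix $\varepsilon\in(0,1/2]$. Apply the proposition with $M=d+\log(1/\varepsilon)$, so that $e^{-2M}\le\varepsilon/8$. For $t>0$, let $\phi_t$ be the $L^2$ normalization of $\phi(e\,\cdot/t)$. Then $\int(\|x\|_F/t)^{2M}|\phi_t|^2\le\varepsilon/8$, and so
\begin{equation}\label{eq:window}
\supp\widehat{\phi_t}\subset\frac\delta tS,\qquad
\int_{(tF)^c}|\phi_t|^2\le\frac\varepsilon8,\qquad
\int(\|x\|_F-t)_+|\phi_t|^2\le\frac{\varepsilon t}8 .
\end{equation}
Since $M\ge d$, we also have $\phi_t\in L^1$.

\subsection{Wave packets in $PW_S$}\label{sec:system}
Assume that $\kappa=d^2\delta\le1/2$. Let $J$ be the largest integer with $2^J\kappa\le1$, and for $0\le j\le J$ put
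\[
\theta_j=\frac{2^{-j}}d,\qquad t_j=\frac\delta{\theta_j},\qquad S_j=\{\eta:\|\eta\|_S\le1-\theta_j\}.
\]
These parameters satisfy
\begin{equation}\label{eq:param}
d^2t_j\theta_j=\kappa,\qquad t_j\le\frac1d,\qquad\theta_J\le\frac{2\kappa}d,\qquad J+1\le C\log\frac1\kappa .
\end{equation}

A packet of generation $j$ tests the frequency at the resolutions $\theta_0,\theta_1,\dots$ in turn. The test at $\theta_j$ is the first one that places the frequency inside $S$. Precisely, let
\[
\Omega_j=S_0^c\times\dots\times S_{j-1}^c\times S_j,\qquad
\widehat{g_\eta}(\xi)=\prod_{i=0}^j\widehat{\phi_{t_i}}(\xi-\eta_i)\quad\text{for }\eta=(\eta_0,\dots,\eta_j).
\]
If $\eta\in\Omega_j$, the last factor is supported in $S$, so $g_\eta\in PW_S$. The index set is
\[
\cI=\{\nu=(j,\eta,a):0\le j\le J,\ \eta\in\Omega_j,\ a\in\R^d\},
\]
with the measure $d\nu=(2\pi)^{-d}d\eta\,da$ in each generation. The packets are $\psi_\nu(x)=g_\eta(x-a)$.

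\subsection{Frame property of the wave packet system}
The packets form a continuous Parseval frame for $PW_S$, apart from the boundary layer
\[
E=\{\xi:1-2\theta_J\le\|\xi\|_S\le1\}.
\]

\begin{lemma}\label{lem:frame}
The functions $m_j(\xi)=\int_{\Omega_j}|\widehat{g_\eta}(\xi)|^2d\eta$ satisfy $\one_{S\setminus E}\le\sum_jm_j\le\one_S$. Consequently, every finite-rank orthogonal projection $\Pi$ with range in $PW_S$ satisfies
\begin{equation}\label{eq:frame}
\operatorname{rank}\Pi-\tr(\Pi B_E)\le\int_\cI\|\Pi\psi_\nu\|_2^2\,d\nu\le\operatorname{rank}\Pi .
\end{equation}
\end{lemma}

\begin{proof}
Let $p_i=\one_{S_i}*|\widehat{\phi_{t_i}}|^2$. Then $0\le p_i\le\one_S$, and $p_i(\xi)=1$ when $\|\xi\|_S\le1-2\theta_i$. We have $m_j=p_j\prod_{i<j}(1-p_i)$, so
\[
\sum_jm_j=1-\prod_{i\le J}(1-p_i).
\]
This proves the first claim. By Plancherel's theorem in $a$,
\[
\int_\cI|\langle f,\psi_\nu\rangle|^2\,d\nu=\int|\widehat f|^2\sum_jm_j .
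\]
Summing over an orthonormal basis of the range of $\Pi$ gives \eqref{eq:frame}.
\end{proof}

\section{Localization and energy concentration estimates}\label{sec:energy}

\subsection{Analysis of the wave packets}
We keep the setting of Section \ref{sec:system} and partition $\cI$ according to position:
\[
\cI_1=\{\|a\|_F>1+2t_j\},\qquad\cI_2=\{\|a\|_F\le1-2t_j\},\qquad\cI_3=\cI\setminus(\cI_1\cup\cI_2).
\]
For $\mathcal J\subset\cI$, let $\mu(\mathcal J)=\int_{\mathcal J}\|\psi_\nu\|_2^2\,d\nu$. This quantity plays the role of cardinality. Put $\Delta=\kappa\log(1/\kappa)V$.

\begin{proposition}[Energy concentration]\label{prop:energy}
We have $\mu(\cI_3)\le C\Delta$ and $V-C\Delta\le\mu(\cI_2)\le V$. Moreover,
\begin{equation}\label{eq:energy}
\int_{\cI_1}\|\psi_\nu\|_{L^2(F)}^2\,d\nu+\int_{\cI_2}\|\psi_\nu\|_{L^2(F^c)}^2\,d\nu\le C\varepsilon\Delta .
\end{equation}
\end{proposition}

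\begin{proof}
Let $q_j=|\phi_{t_0}|^2*\dots*|\phi_{t_j}|^2$, which is a probability density. We claim that
\begin{equation}\label{eq:spread}
\int_{\Omega_j}|g_\eta(x)|^2\,d\eta\le5d\theta_j|S|\,q_j(x).
\end{equation}
Suppose that $j\ge1$, $\eta\in\Omega_j$ and $g_\eta\ne0$. The supports of the last two factors of $\widehat{g_\eta}$ meet, so
\[
1\ge\|\eta_j\|_S\ge\|\eta_{j-1}\|_S-\theta_{j-1}-\theta_j\ge1-5\theta_j .
\]
By \eqref{eq:shell}, $\eta_j$ lies in a fixed set of measure at most $5d\theta_j|S|$. This is also true for $j=0$, because $d\theta_0=1$. We fix $\eta_j$ and extend the other integrations to all of $\R^d$. For $h\in L^2$, Plancherel's theorem in $\eta_i$ gives
\[
\int_{\R^d}\bigl|\mathcal F^{-1}\bigl(\widehat{\phi_{t_i}}(\cdot-\eta_i)\,\widehat h\bigr)(x)\bigr|^2\,d\eta_i=(|\phi_{t_i}|^2*|h|^2)(x).
\]
Applying this identity for $i=0,\dots,j-1$ proves \eqref{eq:spread}.

Integrating \eqref{eq:spread} gives $\int m_j\le5d\theta_j|S|$. Since $dt_j\le1$, the positions $a$ of generation $j$ in $\cI_3$ fill a set of measure at most $Cdt_j|F|$. By \eqref{eq:param},
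\[
\mu(\cI_3)\le C(J+1)\kappa V\le C\Delta .
\]
Lemma \ref{lem:frame} gives $\mu(\cI_2)\le V$, and also
\[
\mu(\cI_2)+\mu(\cI_3)\ge(2\pi)^{-d}|F||S\setminus E|\ge(1-4\kappa)V .
\]

It remains to prove \eqref{eq:energy}. For $h\in\R^d$, consider the sets
\[
\{x\in F:\|x-h\|_F>1+2t_j\},\qquad\{a:\|a\|_F\le1-2t_j,\ a+h\notin F\}.
\]
By the triangle inequality and \eqref{eq:shell}, each has measure at most $d|F|(\|h\|_F-2t_j)_+$. Since $t_0+\dots+t_j\le2t_j$, the triangle inequality and \eqref{eq:window} give
\[
\int(\|h\|_F-2t_j)_+\,q_j(h)\,dh\le\sum_{i\le j}\int(\|h\|_F-t_i)_+|\phi_{t_i}(h)|^2\,dh\le\frac{\varepsilon t_j}4 .
\]
By \eqref{eq:spread}, generation $j$ thus contributes at most $C\varepsilon d^2t_j\theta_jV=C\varepsilon\kappa V$ to the left side of \eqref{eq:energy}. Summing over $j$ completes the proof.
\end{proof}

\subsection{Analysis of the boundary layer}
The next lemma needs no restriction on $\delta$.

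\begin{lemma}\label{lem:rank}
Let $Q\subset\R^d$ be compact and let $t>0$. Put $F^+=(1+2t)F$ and $Q^+=Q+2(\delta/t)S$. Then
\[
\sum_k\min\Bigl\{1,\frac{\lambda_k(F,Q)}\varepsilon\Bigr\}\le3V^+,\qquad\text{where }V^+=(2\pi)^{-d}|F^+||Q^+| .
\]
\end{lemma}

\begin{proof}
Let $\Psi=\one_{(1+t)F}*|\phi_t|^2$. By \eqref{eq:window}, its Fourier transform is supported in $2(\delta/t)S$, and
\[
0\le\Psi\le1,\qquad\Psi\ge\tfrac12\text{ on }F,\qquad\int_{(F^+)^c}\Psi^2\le\frac\varepsilon8|F^+| .
\]
So $G=\Psi B_Q$ has range in $PW_{Q^+}$, and $\|P_{(F^+)^c}G\|_{\mathrm{HS}}^2\le\varepsilon V^+/8$.

Let $\Pi^+$ be the spectral projection of $B_{Q^+}P_{F^+}B_{Q^+}$ for the interval $[1/2,1]$. Its rank is at most $2V^+$, and
\[
B_{Q^+}-\Pi^+\le2B_{Q^+}P_{(F^+)^c}B_{Q^+}.
\]
Hence $\|G-\Pi^+G\|_{\mathrm{HS}}^2\le\varepsilon V^+/4$. Now $P_FB_Q=(\one_F/\Psi)G$, and the multiplier $\one_F/\Psi$ is at most $2$. So $P_FB_Q$ lies within squared Hilbert--Schmidt distance $\varepsilon V^+$ of an operator of rank at most $2V^+$. Therefore $\sum_{k>2V^+}\lambda_k(F,Q)\le\varepsilon V^+$, which proves the lemma.
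\end{proof}

\section{Proof of Theorems \ref{thm:top} and \ref{thm:count}}\label{sec:proofs}

Let $\Pi_t$ be the spectral projection of $T$ for $(t,1]$, so that its rank is $N_t$. For $\psi\in PW_S$, the spectral theorem gives
\begin{equation}\label{eq:markov}
\|\Pi_\varepsilon\psi\|_2^2\le\varepsilon^{-1}\|\psi\|^2_{L^2(F)},\qquad
\|\Pi_{1-\varepsilon}\psi\|_2^2\ge\|\psi\|_2^2-\varepsilon^{-1}\|\psi\|^2_{L^2(F^c)} .
\end{equation}

\subsection{Proof of Theorem \ref{thm:count}}
(a) Let $t=\sqrt\delta$. The upper bound is Lemma \ref{lem:rank} with $Q=S$.

For the lower bound, put $\psi_{a,\eta}(x)=e^{i\eta\cdot x}\phi_t(x-a)$. By Plancherel's theorem,
\[
N_{1-\varepsilon}=(2\pi)^{-d}\iint\|\Pi_{1-\varepsilon}\psi_{a,\eta}\|_2^2\,da\,d\eta .
\]
If $a\in(1-t)F$ and $\eta\in(1-t)S$, then $\psi_{a,\eta}\in PW_S$. For these $a$ and $\eta$ the integrand is at least $7/8$, by \eqref{eq:window} and \eqref{eq:markov}.

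(b) By \eqref{eq:frame}, \eqref{eq:markov} and Proposition \ref{prop:energy},
\[
N_{1-\varepsilon}\ge\int_{\cI_2}\|\Pi_{1-\varepsilon}\psi_\nu\|_2^2\,d\nu\ge\mu(\cI_2)-C\Delta\ge V-C\Delta .
\]
The same three results give
\[
N_\varepsilon\le\tr(\Pi_\varepsilon B_E)+\mu(\cI_2)+\mu(\cI_3)+\int_{\cI_1}\|\Pi_\varepsilon\psi_\nu\|_2^2\,d\nu\le\tr(\Pi_\varepsilon B_E)+V+C\Delta .
\]
We compute the remaining trace in an orthonormal basis of $PW_E$ that diagonalizes $B_EP_FB_E$. By \eqref{eq:markov},
\[
\tr(\Pi_\varepsilon B_E)\le\sum_k\min\{1,\lambda_k(F,E)/\varepsilon\}.
\]
Apply Lemma \ref{lem:rank} with $Q=E$ and $t=1/d$. Then $|F^+|\le e^2|F|$, and by \eqref{eq:param},
\[
Q^+\subset\{1-6\kappa/d\le\|\xi\|_S\le1+2\kappa/d\}.
\]
So $|Q^+|\le C\kappa|S|$, and the trace is at most $C\kappa V$. We have shown that
\[
V-C\Delta\le N_{1-\varepsilon}\le N_\varepsilon\le V+C\Delta,
\]
which is (b). \qed

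\subsection{Proof of Theorem \ref{thm:top}(b)}
Assume that $1/\hh\ge50C_0d$, and define $\varepsilon$ by $\log(1/\varepsilon)=1/(50C_0\hh)$. Then $\varepsilon\le1/2$ and $\delta\le1/25$. Theorem \ref{thm:count}(a) gives
\[
N_{1-\varepsilon}\ge\tfrac78\bigl(\tfrac{16}{25}\bigr)^dV\ge2^{-d}V .
\]
In particular $N_{1-\varepsilon}$ is a positive integer, and the claim follows. \qed

\subsection{Proof of Theorem \ref{thm:top}(a)}\label{sec:converse}
We show that one well-concentrated function forces a bound on the Hilbert transform. Write $1-\lambda_1=e^{-2L}$. The number $L$ is finite because functions in $PW_S$ are entire. It suffices to prove that
\begin{equation}\label{eq:goal}
L\ge16\quad\Longrightarrow\quad\hh\le768/L .
\end{equation}

\emph{A psh function.} Let $f\in PW_S$ be a unit eigenfunction for $\lambda_1$, and set
\[
u(z)=\frac12\log\int_F|f(x'+z)|^2\,dx' .
\]
This is the logarithm of the norm of a nowhere vanishing holomorphic map into $L^2(F)$. So $u$ is smooth and psh. We have $u(0)=\frac12\log\lambda_1\ge-\frac12$, and $u(z)\le\|y\|$ by \eqref{eq:PW}. If $x$ is real and $\|x\|_F\ge2$, then $F+x$ meets $F$ in a null set, so $u(x)\le-L$.

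Fix $x$ with $\|x\|_F\ge2$, and fix $y$. By convexity, $\|x+ty\|_F\ge2$ either for all $t\ge0$ or for all $t\le0$. The function $\zeta\mapsto u(x+\zeta y)-\|y\|\Im\zeta$ is subharmonic and nonpositive in the upper half-plane. It is at most $-L$ on that half-line, which has harmonic measure $1/2$ at $\zeta=i$. Thus, on all of $\C^d$,
\begin{equation}\label{eq:u}
u(x+iy)\le\|y\|-\frac L2\,\one_{\{\|x\|_F\ge2\}} .
\end{equation}

\emph{A distributional inequality.} Let $Z$ be a polynomial map with $Z(0)=0$. Let $(w_t)_{0\le t\le\infty}$ be planar Brownian motion started at $0$ and stopped on $\T$. Write
\[
Z_t=Z(w_t)=X_t+iY_t,\qquad X^*=\sup_t\|X_t\|_F,\qquad Y^*=\sup_t\|Y_t\| .
\]
Put $\gamma=L/128$ and fix $a>0$. Define the stopping times
\[
\sigma=\inf\{t:\|X_t\|_F\ge a\},\qquad
\rho=\inf\{t\ge\sigma:\|X_t\|_F\ge2a\text{ or }\|Y_t\|\ge\gamma a\},
\]
and the events
\[
A=\{\sigma<\infty,\ \|Y_\sigma\|<\gamma a\},\qquad A'=\{X^*\ge2a,\ Y^*<\gamma a\}\subset A .
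\]
By continuity of paths, $\|Y_\rho-Y_\sigma\|\le2\gamma a$ on $A$, and $\|X_\rho-X_\sigma\|_F\ge a$ on $A'$. After time $\sigma$, the process $u\bigl(\frac2a(Z_t-Z_\sigma)\bigr)$ is a bounded submartingale. Optional stopping and \eqref{eq:u} give
\[
-\tfrac12\PP(A)\le\EE\Bigl[\one_A\,u\Bigl(\tfrac2a(Z_\rho-Z_\sigma)\Bigr)\Bigr]\le4\gamma\,\PP(A)-\tfrac L2\,\PP(A').
\]
Hence $\PP(A')\le\frac{8\gamma+1}L\PP(A)\le\frac18\PP(A)$, and therefore
\[
\PP(X^*\ge2a)\le\tfrac18\PP(X^*\ge a)+\PP(Y^*\ge\gamma a).
\]

\emph{Conclusion.} Integrating against $2a\,da$ yields
\[
\tfrac14\EE(X^*)^2\le\tfrac18\EE(X^*)^2+\gamma^{-2}\EE(Y^*)^2 .
\]
The point $w_\infty$ is uniformly distributed on $\T$, and $\|Y_t\|$ is a submartingale. By Doob's inequality,
\[
\int_\T\|\Re Z\|_F^2\le\EE(X^*)^2\le8\gamma^{-2}\EE(Y^*)^2\le32\gamma^{-2}\int_\T\|\Im Z\|^2 .
\]
So $\hh\le6/\gamma$, which is \eqref{eq:goal}. \qed

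\section{Proof of Corollary \ref{cor:polar} and Theorem \ref{thm:rigid}}\label{sec:polar}

\begin{proof}[Proof of Corollary \ref{cor:polar}]
Since $\hh(K,RK^\circ)=\hh(K,K^\circ)/R$, the first assertion follows from Theorem \ref{thm:top}.

(a) The supremum of $\hh(K,K^\circ)$ over the finite-dimensional subspaces of a Banach space $\mathcal X$ is the $L^2$ norm of the Hilbert transform on $\mathcal X$-valued trigonometric polynomials of mean zero. By the theorems of Burkholder \cite{Bu83} and Bourgain \cite{Bo}, this norm is finite if and only if $\mathcal X$ has the UMD property.

(b) We may assume that $d$ is large. For an integer $m$, let $n=\sum_{k\le m}1/k$ and
\[
Z(w)=\bigl(k^{-1/2}w^k,\ ik^{-1/2}w^k\bigr)_{1\le k\le m}\in\C^{2m},\qquad Z(e^{it})=X(t)+iY(t).
\]
Then $|X|^2=|Y|^2=n$. The inner products
\[
Y(s)\cdot X(t)=\sum_{k\le m}\frac{\sin k(s-t)}k
\]
are bounded by an absolute constant.

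We use the Johnson--Lindenstrauss lemma \cite{JL} in the following form. Given $p\ge2$ vectors in a Euclidean space, $0<\alpha<1$ and $d\ge C\alpha^{-2}\log p$, some linear map $A$ into $\R^d$ satisfies $|Av\cdot Av'-v\cdot v'|\le\alpha|v||v'|$ for all $v,v'$ among them. Apply it with $\alpha=1/n$ to the values of $X$ and $Y$ at $10m$ equally spaced points. We can choose $m$ so that this is allowed and $n\ge cd^{1/3}$.

By Bernstein's inequality, a trigonometric polynomial of degree $m$ is bounded by twice its maximum on this grid. Also, the grid average of $|AX|^2$ equals its mean. Hence
\[
|AY(s)\cdot AX(t)|\le C,\qquad|AY(s)|\le C\sqrt n,\qquad\int_\T|AX|^2\ge n-1 .
\]
Define a norm on $\R^d$ by
\[
\|v\|_K=\max\Bigl\{\sup_t|v\cdot AX(t)|,\ |v|/\sqrt n\Bigr\}.
\]
Then $\|AY\|_K\le C$ and $\|AX\|_K\ge|AX|^2$. Testing \eqref{eq:h} on $AZ$ gives $\hh(K,K^\circ)\ge cn\ge cd^{1/3}$.
\end{proof}

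\begin{proof}[Proof of Theorem \ref{thm:rigid}]
\emph{The upper bound.} Let $R\to\infty$ along a sequence for which
\[
\ell_R=-\frac1{2R}\log\bigl(1-\lambda_1(K,RK^\circ)\bigr)\longrightarrow\ell(K).
\]
Let $f_R$ be a unit eigenfunction for $\lambda_1$, and put
\[
u_R(z)=\frac1{2R}\log\int_{K/R}|f_R(x'+z)|^2\,dx' .
\]
This function is psh and is at most $\|y\|_K$. It is at most $-\ell_R$ at real points with $\|x\|_K\ge1+1/R$. The body $K$ is covered by at most $(3R)^d$ translates of $K/R$ centered in $K$, and $\lambda_1\to1$. So there are points $x_R\in K$ with $u_R(x_R)\to0$. We may assume that $x_R\to x_0$.

Let $b,v\in\R^d$ with $\|v\|_K=1$, and set $r=1+\|b\|_K+1/R$. Slit the plane along the real rays $|\zeta|\ge r$. On the slit plane, $\Re\sqrt{r^2-\zeta^2}$ is harmonic and at least $|\Im\zeta|$, and it vanishes on the slits. The Phragm\'en--Lindel\"of principle gives
\begin{equation}\label{eq:line}
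u_R(b+\zeta v)\le-\ell_R+\Re\sqrt{r^2-\zeta^2},\qquad\zeta\in\C .
\end{equation}
Taking $b=0$ and $\zeta v=x_R$, we obtain $\ell(K)\le(1-\|x_0\|_K^2)^{1/2}\le1$.

\emph{Equality forces an ellipsoid.} Suppose that $\ell(K)=1$. Then $x_0=0$. Let $u$ be the upper semicontinuous regularization of $\limsup u_R$. By Hartogs' lemma, $u(0)\ge0$. So $u$ is psh, and since $u\le\|y\|_K$ we have $u(0)=0$.

If $\zeta_0\notin\R$, every point near $\zeta_0v_0$ has the form $b+\zeta v$ with $(b,\zeta,v)$ near $(0,\zeta_0,v_0)$. Hence \eqref{eq:line} survives the regularization:
\begin{equation}\label{eq:limit}
u(\zeta v)\le\Re\sqrt{1-\zeta^2}-1,\qquad\zeta\notin\R,\quad\|v\|_K=1 .
\end{equation}

Let $\bar u(z)=\int_\T u(wz)\,dw$. This function is psh and invariant under multiplication by $\T$. The right side of \eqref{eq:limit} is harmonic in the unit disc and vanishes at $0$, so $\bar u(x)\le0$ for real $x$ with $\|x\|_K<1$. For $w\in\T$ and $z\in\C^d$,
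\[
\tfrac12(z+w^2\bar z)=w\Re(\bar wz).
\]
The left side is holomorphic in $w$. By the maximum principle, $\bar u(z/2)\le0$ for all small $z\in\C^d$.

Thus the means of $u$ over small spheres centered at $0$ do not exceed $u(0)$. By Jensen's formula, $u$ has no Riesz mass near $0$. It is therefore harmonic there, and in particular smooth.

For $\zeta$ near $0$, the difference of the two sides of \eqref{eq:limit} is now continuous, subharmonic and nonpositive, and it vanishes at $0$. So it vanishes identically. This gives
\[
\|x\|_K^2=1-(1+u(x))^2
\]
for real $x$ near $0$. A function that is homogeneous of degree two and smooth at the origin is a quadratic form. Hence $K$ is an ellipsoid.

\emph{Ellipsoids attain equality.} By linear invariance, we may take $K$ to be the Euclidean unit ball. Fix $g\in PW_K$ with $g(0)=1$, and let
\[
f(x)=g(x)\cosh\bigl((R-1)\sqrt{1-|x|^2}\bigr).
\]
The second factor is entire of spherical exponential type $R-1$ and is bounded on $\R^d$. So $f\in PW_{RK}$. Outside $K$ we have $|f|\le|g|$. For large $R$ and $|x|\le R^{-1/2}$ we have $|f(x)|\ge ce^R$. Hence $1-\lambda_1=O(R^{d/2}e^{-2R})$, and $\ell(K)=1$.
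\end{proof}

\end{document}
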